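\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Symmetries of generic Reeb flows in finite regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the diffeomorphisms that permute the orbits of a Reeb flow. For every finite $r\geq 2$, on any closed connected contact manifold, we prove that for a $C^r$-generic contact form each such diffeomorphism of class $C^{r-1}$ slides points along their own orbits. In particular, the only strict contactomorphisms of this class are the time-$t$ maps of the Reeb flow. This answers, for all finite $r\geq2$, a question that Oh and Savelyev posed for smooth forms. We also show that the result fails for hypersurfaces of symplectic manifolds if the contact condition is dropped.
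\end{abstract}

\maketitle

\section{Introduction}

A contact form always has symmetries, because it is preserved by its own Reeb flow. One expects a typical contact form to have no others.

Let $M$ be a closed connected manifold of dimension $2n+1\geq 3$ and let $\lambda$ be a contact form on $M$. The \emph{Reeb vector field} $R_\lambda$ is determined by $\lambda(R_\lambda)=1$ and $d\lambda(R_\lambda,\cdot)=0$, and we write $\varphi^t_\lambda$ for its flow. A diffeomorphism $g$ with $g^*\lambda=\lambda$ is a \emph{strict contactomorphism}. Oh and Savelyev raised the following question, both among all contact forms and among those with a given kernel.

\begin{question}[{\cite[\S 1.1]{OS}}]\label{q.os}
Is there a residual set of contact forms whose only strict contactomorphisms are the maps $\varphi_\lambda^t$, $t\in\R$?
\end{question}

Earlier work on this question concerns the identity component of the group of strict contactomorphisms. Casals and Sp\'a\v{c}il \cite{CS} determine this component when there is a dense Reeb orbit. The main statement of \cite{OS} is that, for a $C^\infty$-generic form, the group is a countable union of real lines. Question \ref{q.os} asks whether there is only one line.

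The question is a contact version of Smale's problem on centralizers \cite{Sm}. For diffeomorphisms in the $C^1$-topology, that problem was solved by Bonatti, Crovisier and Wilkinson, in the conservative case in \cite{BCW1} and in general in \cite{BCW2}. Vector fields commuting with a $C^1$-generic vector field are studied in \cite{LOS}. Bonomo and Varandas \cite{BV} treat commuting flows on generic energy levels of $C^2$-generic Hamiltonians, and \cite{BFH} deals with hyperbolic flows. Obata \cite{Ob} proved that if a $C^1$-generic flow has finitely many sinks and sources, then a diffeomorphism commuting with it slides points along their orbits. These generic results depend on hyperbolicity or on $C^1$-perturbation techniques. In higher regularity and dimension no closing lemma is available for general Reeb flows.

Fix an integer $r\geq 2$. Throughout, $\CC^r$ denotes either one of the following spaces, with the $C^r$-topology:
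\begin{itemize}
\item the space of all $C^r$ contact forms on $M$;
\item the space of $C^r$ contact forms whose kernel is a given smooth contact structure.
\end{itemize}
The Reeb flow of $\lambda\in\CC^r$ is of class $C^{r-1}$, so this is the natural regularity for symmetries. We work with the group
\[
\mathrm{Sym}^{r-1}(\lambda):=\{g\in \mathrm{Diff}^{r-1}(M): g \textrm{ maps each orbit of $\varphi_\lambda$ onto an orbit of }\varphi_\lambda\}.
\]
Its elements need not preserve the contact structure, the time, or the direction of the flow. We prove the following.

\begin{maintheorem}\label{thm.main}
For every integer $r\geq 2$ there is a residual subset $\mathcal R\subset\CC^r$ with the following property. If $\lambda\in\mathcal R$ and $g\in\mathrm{Sym}^{r-1}(\lambda)$, then there is a $C^{r-1}$-function $\tau:M\to\R$ such that
\[
g(x)=\varphi_\lambda^{\tau(x)}(x)\quad\textrm{for every }x\in M.
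\]
\end{maintheorem}

A map of this form satisfies
\begin{equation}\label{eq.shift}
g^*\lambda=\lambda+d\tau\quad\textrm{and}\quad Dg\,R_\lambda=(1+d\tau(R_\lambda))\,R_\lambda\circ g .
\end{equation}
A strict contactomorphism preserves $d\lambda$ (by Stokes' theorem, if it is only $C^1$), hence it preserves $R_\lambda$. The first formula then gives a positive answer to Question \ref{q.os} for every finite $r\geq 2$.

\begin{maincorollary}
For $\lambda\in\mathcal R$, the group of strict contactomorphisms of class $C^{r-1}$ is $\{\varphi^t_\lambda:t\in\R\}$.
\end{maincorollary}

In the second formula, the factor $1+d\tau(R_\lambda)$ never vanishes and equals $1$ at a maximum of $\tau$. So it is positive, and we obtain:

\begin{maincorollary}
For $\lambda\in\mathcal R$, no $C^{r-1}$-diffeomorphism reverses the Reeb flow, even up to a change of time. Every $C^{r-1}$-diffeomorphism commuting with the flow has the form $x\mapsto\varphi_\lambda^{\tau(x)}(x)$, with $\tau$ constant along orbits.
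\end{maincorollary}

Hypersurfaces of $\R^{2n+2}$ that are star-shaped about the origin correspond to contact forms for the standard contact structure on the sphere, and their characteristics correspond to Reeb orbits. Hence:

\begin{maincorollary}\label{cor.star}
Let $\Sigma\subset\R^{2n+2}$ be a $C^r$-generic star-shaped hypersurface. A $C^{r-1}$-symplectomorphism that preserves $\Sigma$ preserves each of its characteristics.
\end{maincorollary}

Theorem \ref{thm.main} rests on two propositions. They involve compact sets $\Sy_K(\lambda)$ of symmetries of norm at most $K$, defined in section \ref{sec.prelim}. The first proposition describes the symmetries that survive a suitable sequence of perturbations.

\begin{proposition}\label{prop.distortion}
Let $\lambda\in\CC^r$ be smooth and nondegenerate, let $\mathcal V\subset \CC^r$ be a neighbourhood of $\lambda$, and let $K\geq 1$. There are $T>0$ and forms $\lambda_j\in\mathcal V$, converging to $\lambda$ in the $C^1$-topology, with the following property. If $g_j\in\Sy_K(\lambda_j)$ and $g$ is the uniform limit of a subsequence of $(g_j)$, then $g(x)\in\varphi_\lambda^{[-T,T]}(x)$ for every $x\in M$.
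\end{proposition}

The second says that the flow leaves every bounded set of diffeomorphisms, locally uniformly in the form.

\begin{proposition}\label{prop.large}
Let $\ell=\min\{r-1,2\}$ and $L>0$. There is an open and dense set $\mathcal U_L\subset\CC^r$ such that each $\lambda\in\mathcal U_L$ has a neighbourhood $\mathcal V$ and a time $t_0$ with
\[
|\varphi^t_\mu|_{C^\ell}\geq L\quad\textrm{for all }\mu\in\mathcal V\textrm{ and }|t|\geq t_0.
\]
\end{proposition}

We stress that \cite{OS} poses Question \ref{q.os} for $r=\infty$, and that we do not settle that case. Our perturbations are small in $C^r$ but unbounded in $C^{r+1}$, and the set $\mathcal R$ need not contain a smooth form.

The use of an unbounded distortion property to preserve orbits, and of a large derivative property to bound the time, is due to \cite{BCW2}. So is the semicontinuity argument with Lipschitz symmetries. For flows, see \cite{LOS} and \cite{Ob}; Lemma \ref{lem.tau} is a contact analogue of \cite[Proposition 1.2]{Ob}. These papers measure distortion by Jacobians, which carry no information for a Reeb flow. For $r\geq3$ we instead accumulate a rapid oscillation in the derivative of order $r-1$ along an orbit, and detect it by finite differences. In this range the proof uses neither a closing lemma nor the Weinstein conjecture.

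Section \ref{sec.prelim} contains notation and a perturbation lemma. The two propositions are proved in sections \ref{sec.distortion} and \ref{sec.large}, and Theorem \ref{thm.main} in section \ref{sec.main}. In section \ref{sec.remark} we show that Corollary \ref{cor.star} does not extend to arbitrary hypersurfaces of symplectic manifolds.

\section{Preliminaries}\label{sec.prelim}

From now on $k=r-1$, and ``smooth'' means $C^\infty$.

\subsection{Contact forms and Reeb flows}
The space $\CC^r$ is open in a Banach space, it is stable under multiplication by positive $C^r$-functions, and smooth forms are dense in it. The map $(t,x)\mapsto\varphi_\lambda^t(x)$ is $C^k$. On bounded time intervals it depends continuously on $\lambda\in\CC^r$ in the $C^k$-topology. We drop the index $\lambda$ when there is no risk of confusion.

The \emph{multipliers} of a closed orbit are the eigenvalues of its linearized return map, which is symplectic. A form is \emph{nondegenerate} if no multiplier of a closed orbit is a root of unity. It then has finitely many closed orbits of period below any given bound. For smooth $\lambda$, the form $F\lambda$ is nondegenerate for a $C^\infty$-generic positive function $F$ (see \cite[Appendix]{ABW}). Thus smooth nondegenerate forms are dense in $\CC^r$.

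\subsection{Compact sets of symmetries}
Fix a smooth embedding $M\subset\R^d$ and finitely many smooth parametrizations by the closed unit ball, such that the images of the open ball cover $M$. For $g:M\to M\subset\R^d$, let $|g|_{C^j}$ be its $C^j$-norm in these charts. Let $[g]$ be the sum of $|g|_{C^{k-1}}$ and the largest Lipschitz constant of the derivatives of order $k-1$ of $g$ in these charts.

We define $\Sy_K(\lambda)$ as the set of homeomorphisms $g$ with $[g]\leq K$ and $[g^{-1}]\leq K$ such that
\begin{equation}\label{eq.SK}
g^{\pm1}(\varphi_\lambda^t(x))\in\varphi_\lambda^{[-K|t|,K|t|]}(g^{\pm1}(x))\quad\textrm{for all }x\in M,\ t\in\R .
\end{equation}
Every $g\in\mathrm{Sym}^k(\lambda)$ belongs to $\Sy_K(\lambda)$ for large $K$. Indeed, an orbit meets a flow box in countably many segments, so the curve $t\mapsto g(\varphi^t(x))$ is locally contained in one of them. Hence $Dg\,R_\lambda$ is a bounded multiple of $R_\lambda\circ g$, and the same holds for $g^{-1}$.

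\begin{lemma}\label{lem.compact}
Suppose that $\lambda_j\in\CC^r$ converges to $\lambda\in\CC^r$ in the $C^1$-topology and that $g_j\in\Sy_K(\lambda_j)$. Then a subsequence of $(g_j)$ converges in the $C^{k-1}$-topology to an element of $\Sy_K(\lambda)$.
\end{lemma}

\begin{proof}
By Arzel\`a--Ascoli, a subsequence of $g_j^{\pm1}$ converges in $C^{k-1}$ to $g^{\pm1}$, with $[g^{\pm1}]\leq K$. The fields $R_{\lambda_j}$ converge uniformly to the Lipschitz field $R_\lambda$. So the flows converge uniformly on bounded time intervals, and \eqref{eq.SK} passes to the limit.
\end{proof}

Thus $\lambda\mapsto\Sy_K(\lambda)$ is upper semicontinuous, with compact values for the uniform distance. The values are non-empty for $K\geq K_0:=\max\{1,[\id]\}$. By Fort's theorem \cite{Fo}, such a map is continuous, for the Hausdorff distance, at every point of a residual set. We call this set $\mathcal R_K\subset\CC^r$.

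\subsection{Flow boxes and perturbations}
Let $\omega$ be the standard symplectic form on $\R^{2n}$ and let $\beta=\frac12\omega(w,dw)$, so that $d\beta=\omega$. Let $\lambda$ be smooth. A \emph{flow box} for $\lambda$ is an open set with smooth coordinates $(t,w)\in I\times D$ in which $\lambda=dt+\beta$. Here $I$ is an open interval and $D\subset\R^{2n}$ is a ball centered at $0$. In a flow box $R_\lambda=\partial_t$. Every embedded compact orbit segment lies on the axis $I\times\{0\}$ of a flow box: take Darboux coordinates at one of its points and extend them by the flow.

Given a riemannian metric, we put $\|h\|_r=\max_{j\leq r}\sup|\nabla^jh|$ for functions $h$ on $M$.

\begin{lemma}\label{lem.realize}
Let $I\times D$ be a flow box for $\lambda$ and let $a<b$ be points of $I$. Let $(h_s)_{s>0}$ be smooth functions supported in a fixed compact subset of $(a,b)\times D$. Suppose that, as $s\to0$, they are bounded in $C^r$ and tend to $0$ in $C^{r-1}$. Then for small $s$ there is a smooth function $F_s>0$ on $M$ such that:
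\begin{enumerate}
\item $F_s=1$ outside $\operatorname{supp}h_s$, $F_s\to1$ in $C^{r-1}$, and
\[
\limsup_{s\to0}\|F_s-1\|_r\leq\limsup_{s\to0}\|h_s\|_r;
\]
\item the Reeb orbit of $F_s\lambda$ starting at $(a,w)$ runs inside the box to $(b,P_s(w))$. Here $P_s$ is the flow, from time $a$ to time $b$, of the time-dependent vector field $X$ given by $\omega(X,\cdot)=d_wh_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $h_s$ by zero to $I\times\R^{2n}$. Since $h_s\to0$ in $C^1$, the equation
\[
F=1+h_s(t,\sqrt F\,w)
\]
has a unique solution $F=F_s(t,w)\in[\frac12,2]$ for small $s$. This solution is smooth and equals $1$ wherever $h_s=0$. Put $\Psi_s(t,w)=(t,\sqrt{F_s}\,w)$, so that $F_s-1=h_s\circ\Psi_s$.

Differentiate this identity $j$ times. On the right, the derivatives of order $j$ of $F_s$ appear with a factor $Dh_s$, which tends to $0$. By induction, $D^jF_s$ tends to $0$ for $1\leq j<r$ and is bounded for $j=r$. Hence $\Psi_s\to\id$ in $C^1$, so $\Psi_s$ is a compactly supported diffeomorphism of the box. Moreover $D^rF_s=(D^rh_s)\circ\Psi_s+o(1)$. This gives (1).

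Since $\omega(w,w)=0$, we have $\Psi_s^*\beta=F_s\beta$. Therefore
\[
\Psi_s^*\big((1+h_s)dt+\beta\big)=F_s\lambda .
\]
The kernel of $dh_s\wedge dt+\omega$ is spanned by $\partial_t+X$, and $\Psi_s=\id$ for $t=a$ and $t=b$. This gives (2).
\end{proof}

\section{Proof of Proposition \ref{prop.distortion}}\label{sec.distortion}

In this section $\lambda$ is smooth and $K$ is fixed. Choose a smooth riemannian metric for which $R_\lambda$ is a unit vector orthogonal to $\ker\lambda$, and which equals $d\lambda(\cdot,J\cdot)$ on $\ker\lambda$ for a compatible complex structure $J$. The letter $C$ denotes constants that depend only on $\lambda$, $K$, $r$, this metric and the fixed charts. In particular, they do not depend on any orbit segment or flow box.

The main step concerns a single orbit segment.

\begin{lemma}\label{lem.segment}
For every $\delta>0$ there is $N>1$ with the following property. Let $x$ be a non-periodic point, let $\Gamma=\varphi_\lambda^{[-N,N]}(x)$, and let $V$ be an open neighbourhood of $\Gamma$. For small $s>0$ there are smooth functions $F_s>0$, with $F_s-1$ supported in $V$, such that:
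\begin{enumerate}
\item $\|F_s-1\|_r<\delta$, and $F_s\to1$ in $C^{r-1}$ as $s\to0$;
\item if $\mu\in\CC^r$ is smooth and equal to $\lambda$ on $V$, and if $g_s\in\Sy_K(F_s\mu)$ converges uniformly to $g$ along a sequence $s\to0$, then $g(\Gamma)\cap\Gamma\neq\emptyset$.
\end{enumerate}
\end{lemma}

We begin with notation common to the cases $r\geq3$ and $r=2$. For now $N>1$ is arbitrary. Take a flow box in $V$ with $x=(0,0)$ and $\Gamma=[-N,N]\times\{0\}$. At $(t,0)$ we have $\ker\lambda=\{0\}\times\R^{2n}$. So the metric induces a scalar product $\langle\cdot,\cdot\rangle_t$ on $\R^{2n}$. We write $|\cdot|_t$ for its norm and for the dual norm. Put
\[
m(t)=\max\{|v|_t:|v|_0=1\},
\]
and let $e_t$ be a vector at which the maximum is attained. All these scalar products are compatible with $\omega$, so they define the same volume and $m(t)\geq1$. Compatibility also gives
\begin{equation}\label{eq.dual}
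|\omega(v,\cdot)|_t=|v|_t,\qquad\textrm{and hence}\qquad|\eta|_t\leq m(t)|\eta|_0\ \textrm{ for every covector }\eta .
\end{equation}
There is $m_1$, independent of $x$, such that $m(t)\leq m_1$ for $|t|\leq1$.

The functions $F_s$ will come from Lemma \ref{lem.realize}, applied to functions $h_s$ whose supports shrink to $\Gamma$. To prove (2) we will argue by contradiction, so let us record what follows from
\begin{equation}\label{eq.disjoint}
g(\Gamma)\cap\Gamma=\emptyset .
\end{equation}
By Lemma \ref{lem.compact}, $g\in\Sy_K(\mu)$ and $g_s\to g$ in $C^{k-1}$. Thus $g(\Gamma)$ is an embedded orbit segment of $\mu$. Take a flow box $B'$ for $\mu$ around it, with closure disjoint from $\Gamma$, and let $\Pi:B'\to\R^{2n}$ be the projection along orbits. For small $s$ we have $F_s\mu=\mu$ on $B'$, and $g_s$ maps a fixed neighbourhood of $\Gamma$ into $B'$. By \eqref{eq.SK}, $\Pi\circ g_s$ is constant along the orbit segments of $F_s\mu$ in this neighbourhood. Writing $G_{s,t}(w)=\Pi(g_s(t,w))$, we obtain
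\begin{equation}\label{eq.holonomy}
G_{s,b}\circ P_s=G_{s,a}
\end{equation}
on a ball around $0$ that does not depend on $s$.

\subsection{The case $r\geq3$}
Let $a\in[-N,-1]$ and $b\in[1,N]$; they will be specified at the end. Choose the signs of $e_a,e_b$ so that $\langle e_a,e_b\rangle_0\geq0$, and put
\[
u=\frac{e_a+e_b}{|e_a+e_b|_0},\qquad\zeta=\omega(u,\cdot),\qquad\eta=\langle u,\cdot\rangle_0 .
\]
Let $t\in\{a,b\}$. Then $\langle u,e_t\rangle_0\geq1/\sqrt2$, and $e_t$ is an eigenvector of $\langle\cdot,\cdot\rangle_t$ with respect to $\langle\cdot,\cdot\rangle_0$. Hence $|\zeta|_t=|u|_t\geq m(t)/\sqrt2$. So there are vectors $v_a,v_b$ with
\begin{equation}\label{eq.v}
\zeta(v_t)=\pi\quad\textrm{and}\quad|v_t|_t\leq\sqrt2\,\pi/m(t),\qquad t\in\{a,b\}.
\end{equation}

Take a smooth function $\theta$, compactly supported in $(a,b)$, with
\[
0\leq\theta\leq\frac\delta2\,m^{-r}\qquad\textrm{and}\qquad c:=\int_a^b\theta\,dt\geq\frac\delta4\int_a^bm(t)^{-r}dt .
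\]
Let $\chi:\R^{2n}\to[0,1]$ be a smooth compactly supported function equal to $1$ near $0$, and define
\[
h_s(t,w)=s^r\,\theta(t)\,\chi(w/\sqrt s)\,\cos(\zeta(w)/s).
\]
The derivatives of order less than $r$ tend to $0$. In the derivative of order $r$, every term is $O(\sqrt s)$ except the one in which all derivatives fall on the cosine. By \eqref{eq.dual},
\[
\limsup_{s\to0}\|h_s\|_r\leq\sup_t\theta(t)|\zeta|_t^r\leq\delta/2 .
\]
So Lemma \ref{lem.realize} gives functions $F_s$ satisfying (1).

Where the cutoff equals $1$, the vector field of $h_s$ is $X=-s^k\theta(t)\sin(\zeta(w)/s)\,u$. Since $\zeta(u)=0$, its flow preserves $\zeta$. Thus, for $|w|=O(s)$,
\begin{equation}\label{eq.shear}
P_s(w)=w-c\,s^k\sin(\zeta(w)/s)\,u .
\end{equation}

\begin{claim}\label{claim.main}
There is a constant $C_0$, independent of $\delta$, $N$, $x$, $a$, $b$ and $\mu$, such that \eqref{eq.disjoint} implies
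\begin{equation}\label{eq.ineq}
\delta\int_a^bm(t)^{-r}dt\leq C_0\left(\frac1{m(a)}+\frac1{m(b)}\right).
\end{equation}
\end{claim}

\begin{proof}
Since $k\geq2$, the map $g$ is a $C^1$-diffeomorphism and $g_s\to g$ in $C^1$. Near $\Gamma$, the submersion $\Pi\circ g$ does not depend on $t$. So $\Pi(g(t,w))=G(w)$, with $DG(0)$ invertible. Consider the smooth function
\[
f=\eta\circ DG(0)^{-1}\circ\Pi:B'\to\R .
\]
The differential of $f\circ g$ at $(t,0)$ vanishes on $R_\lambda$ and equals $\eta$ on $\ker\lambda$. Since $|Dg^{-1}|\leq C$, \eqref{eq.dual} gives
\begin{equation}\label{eq.df}
|df(g(t,0))|\leq C|\eta|_t\leq Cm(t).
\end{equation}

Put $E_{s,t}(w)=f(g_s(t,w))$. By \eqref{eq.holonomy} we have $E_{s,a}=E_{s,b}\circ P_s$. Now use \eqref{eq.shear}, the $C^1$-convergence of $g_s$, and $\eta(u)=1$. Uniformly for $|w|=O(s)$ we get
\begin{equation}\label{eq.wave}
E_{s,b}(w)-E_{s,a}(w)=c\,s^k\sin(\zeta(w)/s)+o(s^k).
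\end{equation}

Let $\Delta_vE(w)=E(w+v)-E(w)$. We show that for $t\in\{a,b\}$ there is a number $A_t$, independent of $s$ and $w$, such that uniformly for $|w|=O(s)$,
\begin{equation}\label{eq.difference}
\big|s^{-k}\Delta^k_{sv_t}E_{s,t}(w)-A_t\big|\leq C\,m(t)^{1-k}+o(1).
\end{equation}
Regard $g_s$ as a map from one of the fixed charts, around $(t,0)$, into $\R^d$. Extend $f$ by the nearest point projection onto $M$. Let $\gamma(\sigma)$ be the curve $(t,w+\sigma v_t)$ read in this chart, for $0\leq\sigma\leq ks$. The derivative of order $k-1$ of $f\circ g_s\circ\gamma$ is Lipschitz, and for almost every $\sigma$,
\[
(f\circ g_s\circ\gamma)^{(k)}=df\cdot\Big[\frac{d}{d\sigma}\big(D^{k-1}g_s\circ\gamma\big)\Big](\gamma',\dots,\gamma')+Q .
\]
Here $Q$ is a universal polynomial in the derivatives of $f$, the derivatives of $\gamma$, and the derivatives of $g_s$ of order at most $k-1$. As $s\to0$, all of these converge, uniformly in $\sigma$ and in $|w|=O(s)$, to limits that do not depend on $w$ or $\sigma$. So $Q$ converges to a number $A_t$. Since $[g_s]\leq K$, the first term is bounded in absolute value by
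\[
C\,|df(g(t,0))|\,|v_t|_t^k+o(1)\leq C\,m(t)^{1-k}+o(1),
\]
by \eqref{eq.v} and \eqref{eq.df}. Finally, $s^{-k}\Delta^k_{sv_t}E_{s,t}(w)$ is the average of $(f\circ g_s\circ\gamma)^{(k)}$ against a probability density on $[0,ks]$. This proves \eqref{eq.difference}.

Apply the operator $s^{-k}\Delta_{sv_a}^k\Delta_{sv_b}^k$ to \eqref{eq.wave} at the point $w=sv_a/2$. By \eqref{eq.v}, each of $\Delta_{sv_a}$ and $\Delta_{sv_b}$ multiplies $\sin(\zeta/s)$ by $-2$. So the right side tends to $4^kc$.

On the left side the two differences commute. For $E_{s,a}$ we first apply $\Delta_{sv_a}^k$ and use \eqref{eq.difference}. Then $\Delta_{sv_b}^k$ annihilates the constant $A_a$ and multiplies the bound by at most $2^k$. For $E_{s,b}$ we use the opposite order. Therefore
\[
c\leq C\big(m(a)^{1-k}+m(b)^{1-k}\big).
\]
Since $k\geq2$ and $m\geq1$, this gives \eqref{eq.ineq}.
\end{proof}

We now choose the parameters. Take $L$ with $C_0/L<\delta m_1^{-r}$, and then $N$ with $\delta(N-1)L^{-r}>2C_0$. Neither depends on $x$.

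If there are $a\in[-N,-1]$ and $b\in[1,N]$ with $m(a)\geq L$ and $m(b)\geq L$, we use them. The left side of \eqref{eq.ineq} is then at least $2\delta m_1^{-r}$, and the right side is at most $2C_0/L$. Otherwise $m<L$ on the whole of one of these two intervals, and we take $a=-N$ and $b=N$. The left side is then at least $\delta(N-1)L^{-r}$, and the right side is at most $2C_0$.

In both cases \eqref{eq.ineq} fails, so \eqref{eq.disjoint} is impossible. This proves Lemma \ref{lem.segment} for $r\geq3$.

\subsection{The case $r=2$}
Now the maps $g_s$ are only bi-Lipschitz, and we compare norms of derivatives. Take $a=0$, $b=N$ and $v=e_N$. The quadratic form
\[
q_t(w)=\omega(v,w)\,\langle v,w\rangle_t/|v|_t^2
\]
satisfies $|q_t(w)|\leq|w|_t^2$. Its Hamiltonian vector field is linear and takes the value $v$ at the point $v$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For a smooth $\theta\geq0$ compactly supported in $(0,N)$, put
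\[
h_s(t,w)=\theta(t)\,\chi(|w|_t^2/s^2)\,q_t(w).
\]
This has the form $s^2\hat h(t,w/s)$ with $\hat h$ compactly supported. So $h_s\to0$ in $C^1$, and the second derivatives that involve $t$ are $O(s)$. The Hessian in $w$, measured with $|\cdot|_t$, is at most $C_1\theta(t)$, where $C_1$ depends only on $\chi$ and $n$. Choose
\[
\theta\leq\frac\delta{2C_1}\qquad\textrm{with}\qquad c:=\int_0^N\theta\,dt\geq\frac{\delta N}{4C_1}.
\]
Lemma \ref{lem.realize} gives functions $F_s$ satisfying (1). We have $P_s(0)=0$ and $DP_s(0)v=e^cv$, while $P_s=\id$ outside a ball of radius $O(s)$.

Assume \eqref{eq.disjoint}. For $t\in\{0,N\}$ let $y_t=g(t,0)$, and let $|\cdot|'_t$ be the quotient norm on $\R^{2n}$ induced by the surjection $D\Pi(y_t)$.

\begin{claim}\label{claim.lip}
There is a ball $D_1$ around $0$ such that, for small $s$, for $t\in\{0,N\}$ and for $w,w'\in D_1$,
\[
C^{-1}|w-w'|_t\leq|G_{s,t}(w)-G_{s,t}(w')|'_t\leq C|w-w'|_t .
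\]
\end{claim}

\begin{proof}
The map $w\mapsto(t,w)$ is $2$-Lipschitz near $0$ for the norm $|\cdot|_t$. The map $\Pi$ is $2$-Lipschitz near $y_t$ for the norm $|\cdot|_t'$. As $g_s$ is $C$-Lipschitz, the upper bound follows.

Let $p=g_s(t,w)$ and $p'=g_s(t,w')$. By the definition of the quotient norm, there is a point $p''$ with $\Pi(p'')=\Pi(p')$ and $d(p,p'')\leq2|\Pi(p)-\Pi(p')|_t'$. If $D_1$ and $s$ are small, then $p''$ is joined to $p'$ by a short orbit segment. By \eqref{eq.SK}, $g_s^{-1}(p'')$ is joined to $(t,w')$ by a short orbit segment. Since $\theta$ vanishes near $t$, the $w$-coordinate of $g_s^{-1}(p'')$ is $w'$. Hence
\[
|w-w'|_t\leq2\,d(g_s^{-1}(p),g_s^{-1}(p''))\leq C|\Pi(p)-\Pi(p')|_t' .\qedhere
\]
\end{proof}

Let $m'$ be the norm of the identity map from $(\R^{2n},|\cdot|_0')$ to $(\R^{2n},|\cdot|_N')$. By \eqref{eq.holonomy} and Claim \ref{claim.lip},
\[
|P_s(w)-P_s(w')|_N\leq C|G_{s,0}(w)-G_{s,0}(w')|_N'\leq C^2m'|w-w'|_0 .
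\]
Differentiating at $0$ in the direction $v$ gives $e^cm(N)\leq C^2m'$.

On the other hand, $P_s=\id$ on a non-empty open subset of $D_1$, and there $G_{s,0}=G_{s,N}$. By invariance of domain, $G_{s,0}$ maps this subset onto an open set. So the differences $G_{s,0}(w)-G_{s,0}(w')$, with $w,w'$ in the subset, take all directions, and Claim \ref{claim.lip} gives $m'\leq C^2m(N)$.

Thus $e^c\leq C^4$. This is false if $N$ is large in terms of $\delta$, $C$ and $C_1$. The proof of Lemma \ref{lem.segment} is complete.

\subsection{All orbit segments}
We can now prove Proposition \ref{prop.distortion}. Choose $\delta\in(0,1)$ such that $F\lambda\in\mathcal V$ whenever $\|F-1\|_r<\delta$. Let $N$ be given by Lemma \ref{lem.segment}, and write $\Gamma_x=\varphi_\lambda^{[-N,N]}(x)$.

Fix $\varepsilon>0$. The form $\lambda$ has countably many closed orbits, and every orbit has measure zero. So there is an $\varepsilon$-dense set $\{x_1,\dots,x_l\}$ of non-periodic points lying on distinct orbits. Take pairwise disjoint open neighbourhoods $V_i$ of the segments $\Gamma_{x_i}$, and put
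\[
\mathcal O_i=\{\mu\in\CC^r:\operatorname{dist}(g(\Gamma_{x_i}),\Gamma_{x_i})<\varepsilon\textrm{ for every }g\in\Sy_K(\mu)\},
\]
where $\operatorname{dist}$ is the least distance between points of the two sets. By Lemma \ref{lem.compact}, $\mathcal O_i$ is open for the $C^1$-topology.

Set $\mu_0=\lambda$. Suppose that $\mu_{i-1}$ is smooth, lies in $\mathcal O_1\cap\dots\cap\mathcal O_{i-1}$, and equals $\lambda$ outside $V_1\cup\dots\cup V_{i-1}$. Let $F_s$ be given by Lemma \ref{lem.segment} for $x_i$ and $V_i$. By part (2) of that lemma and by Lemma \ref{lem.compact}, $F_s\mu_{i-1}\in\mathcal O_i$ for all small $s$. Also $F_s\mu_{i-1}\to\mu_{i-1}$ in $C^1$. So we can choose $\mu_i=F_s\mu_{i-1}$ in $\mathcal O_1\cap\dots\cap\mathcal O_i$, at $C^1$-distance less than $\varepsilon/l$ from $\mu_{i-1}$.

The perturbations have disjoint supports. Hence $\mu_l=F\lambda$ with $\|F-1\|_r<\delta$, and $\mu_l\in\mathcal V$. Let $\lambda_j$ be the form $\mu_l$ obtained for $\varepsilon=1/j$. Then $\lambda_j\to\lambda$ in $C^1$.

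Let $g$ be a limit as in the statement, so that $g\in\Sy_K(\lambda)$. Given $x\in M$, approximate it by points of the $1/j$-dense sets. In the limit we find $g(\Gamma_x)\cap\Gamma_x\neq\emptyset$. By \eqref{eq.SK}, $g(x)\in\varphi_\lambda^{[-T,T]}(x)$ with $T=(K+1)N$. \qed

\section{Proof of Proposition \ref{prop.large}}\label{sec.large}

Let $\mathcal W\subset\CC^r$ be the set of forms having a closed orbit with no multiplier equal to $1$ and with some multiplier off the unit circle. Such an orbit persists under perturbation, so $\mathcal W$ is open. The multipliers come in pairs $\nu,\nu^{-1}$. Hence $\|D\varphi_\mu^t\|$ grows exponentially along this orbit as $t\to\pm\infty$, locally uniformly in $\mu$. Thus the conclusion of Proposition \ref{prop.large} holds at every $\lambda\in\mathcal W$.

\subsection{Forms with a closed orbit}

\begin{lemma}\label{lem.closed}
Every $\lambda\in\CC^r$ with a closed orbit belongs to $\overline{\mathcal W}$.
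\end{lemma}

\begin{proof}
We first reduce to smooth forms. Let $\gamma$ be a closed orbit through $x$, of least period $T$. The Reeb field of $\lambda/(1+h)$ is $R_\lambda+hR_\lambda+Y_h$, where $Y_h\in\ker\lambda$ is defined by $d\lambda(Y_h,\cdot)=-dh$ on $\ker\lambda$. So the derivative at $h=0$ of the map $h\mapsto\varphi^T_{\lambda/(1+h)}(x)$ is
\[
\Lambda(h)=\int_0^TD\varphi^{T-t}\,(hR_\lambda+Y_h)(\varphi^t(x))\,dt .
\]

The vectors $\Lambda(h)$, with $h$ smooth, span $T_xM$. Otherwise a covector $\alpha\neq0$ annihilates them, and by density it annihilates $\Lambda(h)$ for every $C^1$-function $h$. Taking $h=1$ shows that $\alpha(R_\lambda)=0$, so $\alpha$ does not vanish on $\ker\lambda$. Near $p=\varphi^{T/2}(x)$ choose a $C^1$-function $y$ that vanishes on $\gamma$ and satisfies $\alpha(D\varphi^{T/2}Y_y(p))>0$. If $\chi\geq0$ is a bump function concentrated near $p$, then $\alpha(\Lambda(\chi y))>0$, a contradiction.

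So there are smooth functions $h_1,\dots,h_{2n+1}$ such that the map
\[
z\mapsto\varphi^T_{\lambda/(1+\sum z_ih_i)}(x)
\]
is a local diffeomorphism at $z=0$, where it takes the value $x$. If we replace $\lambda$ by a close smooth form, this map changes by a uniformly small amount. By a degree argument it still takes the value $x$ at some small $z$. We may therefore assume that $\lambda$ is smooth.

Take a short flow box that meets $\gamma$ exactly along its axis, and let $P$ be the germ at $0$ of the return map to a section $\{a\}\times D$. Lemma \ref{lem.realize}, applied to functions $h_s=O(|w|^2)$, replaces $P$ by $P\circ P_s$. Hence each of the following changes can be made by a smooth perturbation that is as $C^r$-small as we wish.
\begin{enumerate}
\item[(i)] Replace $DP(0)$ by any sufficiently close symplectic matrix. For this, cut off a small quadratic Hamiltonian.
\item[(ii)] Replace $P$ by any smooth symplectic germ $P'=P+O(|w|^r)$. For this, put $Q=P^{-1}\circ P'$. The germs $w\mapsto Q(\sigma w)/\sigma$, $\sigma\in[0,1]$, form a smooth symplectic isotopy from $\id$ to $Q$. It is generated by a Hamiltonian which is $O(|w|^{r+1})$. Reparametrize the time and cut off at $|w|\sim s$. The resulting function has $C^r$-norm $O(s)$.
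\end{enumerate}

Symplectic matrices without the eigenvalue $1$ are dense. So if $DP(0)$ is a limit of symplectic matrices with an eigenvalue off the unit circle, then (i) finishes the proof.

Otherwise all symplectic matrices near $DP(0)$ have their spectrum on the unit circle. Those with simple spectrum are dense, and they are symplectically conjugate to products of planar rotations. By (i) we may assume that $DP(0)$ is of this type, and that its angles together with $2\pi$ are rationally independent. The Birkhoff normal form \cite[Appendix 7]{Ar} then gives smooth symplectic coordinates $z\in\mathbb C^n$ and a real polynomial $B$ such that
\[
P=P_B+O(|z|^r),\qquad P_B(z)_j=z_j\exp\big(\sqrt{-1}\,\partial_jB(I_1,\dots,I_n)\big),\qquad I_j=|z_j|^2/2 .
\]
After adding a high power of $I_1$ to $B$, we may assume that $\partial_1B(I_1,0,\dots,0)$ is not constant. By (ii) we may assume that $P=P_B$ near $0$.

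There is then a periodic point $z=(z_1,0,\dots,0)$ with $z_1\neq0$ small, say of period $q$. The matrix $DP^q(z)$ preserves the first complex line and its symplectic complement. On that line it fixes the tangent vector to the circle through $z_1$, so it is unipotent there. A unipotent element of $SL(2,\R)$ is a limit of hyperbolic elements. We conclude by applying (i) to the closed orbit through $z$.
\end{proof}

Suppose now that $r=2$. We use the Hamiltonian closing lemma of Pugh and Robinson \cite{PR}: if a point is recurrent for a Hamiltonian flow and lies on a compact regular energy level, then there are arbitrarily $C^2$-close Hamiltonians with a closed orbit arbitrarily close to that point.

Let $\lambda$ be smooth, and apply this to the function $\rho$ on $(M\times(0,\infty),d(\rho\lambda))$. The level $\rho=1$ has recurrent points, because the Reeb flow preserves a volume. The resulting closed orbit lies on a level $\{\rho=F(x)\}$ of the new Hamiltonian, with $F$ close to $1$ in $C^2$. It projects to a closed Reeb orbit of $F\lambda$. By Lemma \ref{lem.closed}, $\mathcal W$ is dense, and we take $\mathcal U_L=\mathcal W$.

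\subsection{Forms without closed orbits}
From now on $r\geq3$. The proof of the next lemma uses the classical argument that produces leafwise fixed points and translated points of $C^1$-small maps; see \cite{Mo} and \cite{Sa}.

\begin{lemma}\label{lem.escape}
If $\lambda\in\CC^r$ has no closed orbit, then $|\varphi^t|_{C^2}\to\infty$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $|\varphi^{t_j}|_{C^2}$ is bounded and $|t_j|\to\infty$. These maps preserve the volume $\lambda\wedge d\lambda^n$, so their inverses are also bounded in $C^2$. After passing to a subsequence, they converge in $C^1$ to a diffeomorphism, and $T_j=t_{j+1}-t_j$ satisfies $|T_j|\to\infty$. Then $\varphi^{T_j}\to\id$ in $C^1$.

Fix a smooth riemannian metric. By the implicit function theorem, the equation $\lambda_x(\exp_x^{-1}\varphi^\vartheta(y))=0$ defines a $C^2$-function $\vartheta=\Theta(x,y)$ near the diagonal, with $\Theta(x,x)=0$. Put
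\[
\vartheta_j(x)=\Theta(x,\varphi^{T_j}(x))\qquad\textrm{and}\qquad\psi_j(x)=\varphi^{T_j+\vartheta_j(x)}(x).
\]
Then $\vartheta_j\to0$ in $C^1$ and $\psi_j^*\lambda=\lambda+d\vartheta_j$. Moreover $\psi_j(x)=\exp_xX_j(x)$, where $X_j$ is a section of $\ker\lambda$ that tends to $0$ in $C^1$.

Let $\sigma_u(x)=\exp_x(uX_j(x))$ and $A_j=\int_0^1\lambda(\partial_u\sigma_u)\,du$. The homotopy formula gives, for $v\in T_xM$,
\[
d(\vartheta_j-A_j)(v)=\int_0^1d\lambda(\partial_u\sigma_u,D\sigma_uv)\,du=d\lambda_x(X_j(x),v)+o(1)\,|X_j(x)|\,|v|,
\]
uniformly in $x$. The left side vanishes at a maximum point $x$ of $\vartheta_j-A_j$. Since $d\lambda$ is nondegenerate on $\ker\lambda$, this forces $X_j(x)=0$ when $j$ is large. So $\varphi^{T_j+\vartheta_j(x)}(x)=x$ with $T_j+\vartheta_j(x)\neq0$, a contradiction.
\end{proof}

By Lemmas \ref{lem.closed} and \ref{lem.escape}, the open set $\CC^r\setminus\overline{\mathcal W}$ is covered by the sets
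\[
\mathcal E_j=\{\mu\in\CC^r:|\varphi_\mu^t|_{C^2}\geq L\textrm{ for all }|t|\geq j\},\qquad j\in\mathbb N .
\]
They are closed, because $r\geq3$. By Baire's theorem, $\mathcal U_L=\mathcal W\cup\bigcup_j\operatorname{int}\mathcal E_j$ is open and dense. This proves Proposition \ref{prop.large}. \qed

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

We first turn the conclusion of Proposition \ref{prop.distortion} into a continuous time function.

\begin{lemma}\label{lem.tau}
Let $\mu$ be smooth and nondegenerate. Let $g\in\Sy_K(\mu)$ satisfy $g(x)\in\varphi_\mu^{[-T,T]}(x)$ for every $x$. Then there is a Lipschitz function $\tau:M\to\R$ such that $g(x)=\varphi_\mu^{\tau(x)}(x)$ for every $x$, and $d\tau=g^*\mu-\mu$ almost everywhere.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the finitely many closed orbits of period at most $2T$. For $x\notin Z$ there is a unique $\tau(x)\in[-T,T]$ with $g(x)=\varphi^{\tau(x)}(x)$. The function $\tau$ is bounded and has closed graph over $M\setminus Z$, so it is continuous there.

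Near $x_0\notin Z$, the number $\tau(x)-\tau(x_0)$ is the difference of the $t$-coordinates of $\varphi^{-\tau(x_0)}(g(x))$ and of $x$ in a flow box. Hence $\tau$ is locally Lipschitz. Wherever it is differentiable,
\[
Dg(x)=D\varphi^{\tau(x)}(x)+R_\mu(g(x))\otimes d\tau(x).
\]
Applying $\mu$ gives $d\tau=g^*\mu-\mu$, which is bounded.

The submanifold $Z$ has codimension $2n\geq2$. So two points of $M\setminus Z$ can be joined in $M\setminus Z$ by curves whose length is arbitrarily close to their distance. Thus $\tau$ is Lipschitz on $M\setminus Z$, and its continuous extension to $M$ is the required function.
\end{proof}

Define the residual set
\[
\mathcal R=\bigcap_{K\geq K_0}\mathcal R_K\ \cap\ \bigcap_{L\geq1}\mathcal U_L ,
\]
where $K$ and $L$ range over integers. Let $\lambda\in\mathcal R$ and $g\in\mathrm{Sym}^k(\lambda)$, and choose an integer $K\geq K_0$ with $g\in\Sy_K(\lambda)$.

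Since $\lambda\in\mathcal R_K$, there are open neighbourhoods $\mathcal V_i$ shrinking to $\lambda$ such that, for every $\mu\in\mathcal V_i$, the set $\Sy_K(\mu)$ contains a map within uniform distance $1/i$ of $g$. Choose a smooth nondegenerate form $\mu_i\in\mathcal V_i$, and apply Proposition \ref{prop.distortion} to $\mu_i$ and $\mathcal V_i$. Each form in the resulting sequence has a symmetry in $\Sy_K$ within $1/i$ of $g$. By Lemma \ref{lem.compact}, these symmetries accumulate on some $g_i\in\Sy_K(\mu_i)$, which is again within $1/i$ of $g$. By the proposition and Lemma \ref{lem.tau},
\[
g_i(x)=\varphi_{\mu_i}^{\tau_i(x)}(x),\qquad d\tau_i=g_i^*\mu_i-\mu_i .
\]

\begin{lemma}
The functions $\tau_i$ are uniformly Lipschitz and uniformly bounded.
\end{lemma}

\begin{proof}
We have $[g_i]\leq K$ and $\mu_i\to\lambda$ in $C^r$. So the forms $d\tau_i$ are uniformly bounded, and for $r\geq3$ they are uniformly Lipschitz. Fix $x_0\in M$ and put $t_i=\tau_i(x_0)$. Since $M$ is connected, the functions $t_i-\tau_i$ are uniformly bounded. Now write
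\[
\varphi_{\mu_i}^{t_i}(x)=\varphi_{\mu_i}^{\,t_i-\tau_i(x)}(g_i(x)).
\]
On bounded time intervals the flows $\varphi_{\mu_i}$ are uniformly bounded in $C^k$. So the right side is uniformly Lipschitz in $x$, and for $r\geq3$ so is its derivative. Hence there is an integer $L$ with $|\varphi^{t_i}_{\mu_i}|_{C^\ell}<L$ for all $i$. Since $\lambda\in\mathcal U_L$ and $\mu_i\to\lambda$, the sequence $(t_i)$ is bounded.
\end{proof}

A subsequence of $(\tau_i)$ therefore converges uniformly to a continuous function $\tau$, and $g(x)=\varphi_\lambda^{\tau(x)}(x)$ for every $x$. In a $C^k$-chart that straightens $R_\lambda$ near $x_0$, the number $\tau(x)-\tau(x_0)$ is the difference of the time coordinates of $\varphi_\lambda^{-\tau(x_0)}(g(x))$ and of $x$. So $\tau$ is $C^k$, and Theorem \ref{thm.main} is proved. \qed

\section{A remark on the contact condition}\label{sec.remark}

The perturbations of section \ref{sec.distortion} are local, whereas Lemma \ref{lem.escape} uses the global primitive $\lambda$. We now show that some global hypothesis is needed.

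Let $v\in\R^{2n+1}$ be a Diophantine vector. On $\T^{2n+1}$ take a constant $2$-form $\omega_0$ with kernel $\R v$ and a constant $1$-form $\alpha$ with $\alpha(v)=1$. Then $\omega_0+d\rho\wedge\alpha$ is symplectic on $\T^{2n+1}\times\R$. On the hypersurface $\{\rho=f(x)\}$ it restricts to $\Omega_f=\omega_0+df\wedge\alpha$. Let $\varphi_f^t$ be the flow of the vector field $V_f$ that spans $\ker\Omega_f$ and satisfies $\alpha(V_f)=1$. Its orbits are the characteristics of the hypersurface.

Herman proved that there is an integer $r_0\geq3$ with the following property: if $f$ is smooth and small in $C^{r_0}$, then $\varphi_f$ is smoothly conjugate to a linear flow in the direction $v$ (see \cite{He} and \cite[\S4.5]{HZ}).

\begin{proposition}
Let $r\geq r_0$. For a generic $f$ in a neighbourhood of $0$ in $C^r(\T^{2n+1})$, there are uncountably many $C^{r-1}$-diffeomorphisms, distinct modulo the flow, that preserve $\Omega_f$ and preserve no characteristic.
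\end{proposition}

\begin{proof}
For $j\geq1$ consider two conditions on $f$. The first is that $\varphi_f^t$ is at $C^k$-distance less than $1/j$ from the identity for some $t>j$. The second is that, for some $T$, every orbit segment of length $T$ passes at distance less than $1/j$ from every point. Both conditions are $C^r$-open, and by Herman's theorem they hold for all small smooth $f$. So for a generic small $f$ the flow is minimal, and $\varphi_f^{t_j}\to\id$ in $C^k$ for some sequence $t_j\to\infty$.

Let $G$ be the closure of the flow in the Polish group $\mathrm{Diff}^k(\T^{2n+1})$. Its elements commute with the flow and preserve $\Omega_f$. Suppose that the flow had countable index in $G$. By Baire's theorem, some compact set $\{\varphi_f^t:|t|\leq T\}$ would be a neighbourhood of the identity in $G$. This is impossible, because $t\mapsto\varphi_f^t$ is injective and $\varphi_f^{t_j}\to\id$.

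Finally, suppose that $g\in G$ preserves the orbit of a point $x$, say $g(x)=\varphi_f^t(x)$. Then $g=\varphi_f^t$ on this dense orbit, hence everywhere. So the elements of $G$ outside the flow preserve no characteristic.
\end{proof}

\end{document}
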